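# Stability of the ball under volume preserving fractional mean curvature flow for rough initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the volume preserving fractional mean curvature flow starting from a radial graph with Lipschitz constant below 1/6 is smooth for all positive times and converges to a ball at the optimal exponential rate. For weak solutions, closeness to a ball in the Hausdorff sense suffices, with no assumption on regularity, topology or energy. The time-discrete flow converges to a ball from every bounded initial set. All results hold in every dimension and for every fractional order.

## 1. Introduction

Fix $n\ge2$ and $s\in(0,1)$. Let $B$ be the unit ball, $S=\partial B$, $K(z)=|z|^{-n-s}$, and
$$P(E)=\int_E\int_{E^c}K(x-y)\,dy\,dx,\qquad H_E(x)=\mathrm{p.v.}\!\int(\chi_{E^c}-\chi_E)(y)K(x-y)\,dy .$$
We study sets of volume $|B|$ moving with normal velocity
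$$V=\bar H-H,\tag{1}$$
where $\bar H$ is the average of $H$ over the boundary. For $u:S\to(-1,\infty)$ put
$$E_u=\{rx:x\in S,\ 0\le r<1+u(x)\},\qquad \operatorname{Lip}u=\sup_{x\neq y}\frac{|u(x)-u(y)|}{|x-y|}\le\frac\pi2\|\nabla u\|_\infty .$$

### Known results

Julin and La Manna [JL1] proved short time existence for $C^{1,1}$ data. Cesaroni and Novaga [CN1] proved that the flow from $E_{u_0}$ is global and converges smoothly to a ball if $u_0\in C^{1,1}$ and $\|u_0\|_{C^1}<\varepsilon$. Their $\varepsilon$ is not explicit and depends on $n$, $s$ and $\|u_0\|_{C^{1,1}}$, and their exponential rate is unspecified. Building on [CSV, CN1], Julin and La Manna [JL2] reached the same conclusion for convex $C^{1,1}$ sets. There are related stability results in Hölder spaces for the unconstrained flow [MW, CN3].

De Gennaro, Kubin and Kubin [DKK] proved smooth exponential convergence to a ball for a volume-penalized time discretization with a fixed small step. They allow any bounded initial set of finite fractional perimeter, but assume that $n=2$, or that $n\le7$ and $s$ is close to $1$. As noted in [CN1], the restriction comes from the lack of an Alexandrov theorem for nonsmooth sets. We know of no earlier regularity or convergence theorem for the continuous-time limits of such schemes.

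### New results

Put
$$\gamma=\frac{s(n+s)}{n-s}H_B .$$
Unless stated otherwise, constants depend only on $n$ and $s$, and $C_k$ also depends on $k$.

**Theorem A.** *Let $|E_{u_0}|=|B|$ and $\operatorname{Lip}u_0<1/6$; it suffices that $\|\nabla u_0\|_\infty\le1/10$. Then (1) has a solution $\Omega_t=E_{u(t)}$ which is smooth for all $t>0$, with $u(t)\to u_0$ uniformly as $t\to0$. If $u_0\in C^{1,1}$, it is the classical solution of [JL1]. Its principal curvatures are bounded by $C(1+t^{-1/(1+s)})$.*

*Moreover, there are $z\in\mathbb R^n$, a spherical harmonic $Y$ of degree two and $\gamma'=\gamma'(n,s)>\gamma$ such that $\Omega_t=z+E_{v(t)}$ and*
$$\|v(t)-e^{-\gamma t}Y\|_{C^k(S)}\le C_ke^{-\gamma't}\qquad(t\ge1,\ k\in\mathbb N).$$
*The rate $\gamma$ is optimal: $Y\ne0$ for some arbitrarily small smooth $u_0$.*

Thus the $C^{1,1}$ hypothesis of [CN1] is removed, and the smallness threshold becomes an absolute constant.

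For rougher data we use minimizing movements [ATW, LS], with an exact volume constraint as in [MPS]. Let $d_E=\operatorname{dist}(\cdot,E)-\operatorname{dist}(\cdot,E^c)$. Given $h\in(0,1]$ and a bounded measurable set $E_0$ with $|E_0|=|B|$, a *discrete flow* is a sequence in which $E_k$ solves
$$\min\Big\{P(F)+\frac1h\int_Fd_{E}\,dx:\ |F|=|B|\Big\}\tag{2}$$
with $E=E_{k-1}$. Minimizers exist by the direct method, and we identify them with their sets of points of density one. Write $E^h(t)=E_{\lfloor t/h\rfloor}$. A *flat flow* is a pointwise in time $L^1$ limit of discrete flows as $h\to0$.

**Theorem B.** *There is $\delta_0=\delta_0(n,s)>0$ with the following property. Let $h_j\to0$, and let $E^{h_j}$ be discrete flows starting from $E_0$. Assume one of the following:*

1. *$E_0$ is any measurable set with $B_{1-\delta}\subset E_0\subset B_{1+\delta}$, where $0<\delta\le\delta_0$;*
2. *$E_0=E_{u_0}$ with $L=\operatorname{Lip}u_0<1/3$.*

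*Then, along a subsequence, $E^{h_j}(\tau+t)$ converges to a translate of a solution as in Theorem A. Here $\tau=\delta$ in case 1 and $\tau=\tau(n,s,L)$ in case 2. The sets and their complements converge in Hausdorff distance, locally uniformly for $t\ge0$.*

*In particular, every flat flow from $E_0$ is a smooth solution of (1) for $t>\tau$, and it converges to a ball in every $C^k$ at rate $e^{-\gamma t}$.*

**Theorem C.** *Every discrete flow, from any bounded initial set, converges to a ball. More precisely, there is $z$ such that for large $k$ we have $E_k=z+E_{v_k}$ and*
$$\|v_k\|_{W^{1,\infty}}=O\big((1+ch)^{-k}\big),\qquad c=c(n,s)>0 .$$

Theorem C has no restriction on $n$ or $s$, and $c$ does not depend on $h$. The implied constant may depend on $h$ and on the flow, so we do not obtain convergence of flat flows from arbitrary bounded sets. We do not claim that $1/6$ and $1/3$ are optimal.

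### Method

We use the $\rho$-reflection property of Feldman and Kim [FK], applied to local flows in [KK1, KK2]. Our main observation is that nonlocality forces $\rho$ to decay exponentially (Section 3). This replaces the Łojasiewicz inequality of [CN1] and needs no regularity.

The curvature bounds (Section 5) use Tso's quotient [T], which was applied to convex fractional flows in [CSV], and a nonlinear maximum principle in the spirit of [CV]. The passage from Hausdorff to Lipschitz closeness (Section 7) is inspired by Cameron's theorem [Ca] on the unconstrained flow near entire graphs. The new difficulty there is that the Lagrange multiplier has no pointwise bound. Theorem C uses continuous Steiner symmetrization [Br], as was done for aggregation equations in [CHVY].

## 2. Preliminaries

### Quoted facts

We use the submodularity inequality $P(E\cup F)+P(E\cap F)\le P(E)+P(F)$, the isoperimetric inequality $P(E)\ge P(B)(|E|/|B|)^{(n-s)/n}$, and the following three facts.

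**(F1) Variation formulas** [FFMMM, §§2, 6], [JL1, §§2–3]. On the boundary of a smooth bounded set put
$$\Delta_sf(x)=2\,\mathrm{p.v.}\!\int_{\partial E}(f(y)-f(x))K(x-y),\qquad \mathcal Q(x)=\int_{\partial E}|\nu(x)-\nu(y)|^2K(x-y).$$
Under a normal variation with speed $V$, we have $\partial_tH=-\Delta_sV-\mathcal QV$. Also
$$H(x)=\frac2s\int_{\partial E}(y-x)\cdot\nu(y)K(x-y),\qquad\int_{\partial E}H\,x\cdot\nu=(n-s)P(E).$$
On $S$, the eigenvalue of $-\Delta_s$ on spherical harmonics increases strictly with the degree. In degrees $0,1,2$ it equals $0$, $sH_B$ and $sH_B+\gamma$.

**(F2) Short time existence** [JL1]; see also [CN1, Theorem 3.2]. Fix a small $\alpha>0$. A bounded $C^{1,1}$ set generates a unique classical solution of (1). It is smooth for $t>0$ and bounded in $C^{1,s+\alpha}$ up to $t=0$. The existence time and the $C^k$ bounds at positive times are uniform in a $C^{1,s+\alpha}$ neighbourhood of the initial set. By compactness, they are uniform over sets $E_u$ with $u\ge-1/2$ and $\|u\|_{C^{1,1}}$ bounded.

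**(F3) Regularity of minimizers** [CRS], [FFMMM, §3], [CN2]. Let $E\subset B_R$ and let $F$ solve (2). Proposition 2(a) and Lemma 1(a) below, which use no regularity, give $F\subset \overline B_{1+2R}$. Dilating competitors to restore their volume then shows that $F$ is a $\Lambda$-minimizer:
$$P(F)\le P(F')+\Lambda|F\triangle F'|\quad\text{for all bounded }F',\qquad\Lambda=\Lambda(n,s,h,R).$$
Hence $F$ is open and satisfies uniform density estimates. Outside a closed $\mathcal H^{n-1}$-null set, $\partial F$ is $C^2$ and
$$H_F+d_E/h=\lambda\tag{3}$$
for a single constant $\lambda$. Along a discrete flow we write $\lambda_k$ for the constant of $E_k$.

A boundary point with an interior or exterior tangent ball is regular. Indeed, its blow-ups are half-spaces by the Euler–Lagrange inequality of [CRS], so improvement of flatness applies.

For fixed $\Lambda$, uniformly bounded $\Lambda$-minimizers form a compact class in $L^1$. If a sequence of them converges to a ball in $L^1$, it converges in $C^1$ as a sequence of radial graphs.

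### Cores

Given a closed ball $\overline B_\rho(z)$, write $a\prec b$ if
$$|b-z|^2-|a-z|^2>2\rho|b-a|.$$
This says that every point of the ball is strictly closer to $a$ than to $b$. We call the ball a *core* of $E$ if $a\prec b$ and $b\in E$ imply $a\in E$.

Equivalently, for every open half-space $\Pi$ at positive distance from the ball, the reflection of $E\cap\Pi$ across $\partial\Pi$ lies in $E$. A closed ball containing a core is a core. So is any closed ball containing $E$.

**Lemma 1.** *In (a) and (b), assume that $|E|=|B|$ and that $\overline B_\rho=\overline B_\rho(0)$ is a core of $E$.*

*(a) We have $B_{1-2\rho}\subset E\subset\overline B_{1+2\rho}$, and the barycenter of $E$ lies in $\overline B_\rho$. If $\partial E$ is $C^1$, the tangential part of $x\in\partial E$ satisfies $|x^T|\le\rho$.*

*(b) If $\rho<1/3$, then $E_u\subset E\subset\overline{E_u}$ for some $u$ with $|u|\le2\rho$ and $\operatorname{Lip}u\le\rho/(1-3\rho)$.*

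*(c) $\overline B_{\operatorname{Lip}u}$ is a core of $E_u$.*

*(d) If $E\subset\overline B_R$ is star-shaped with respect to every point of $B_r$, then $\overline B_{\sqrt{R^2-r^2}}$ is a core of $E$.*

*Proof.* (a) If $|a|<|b|-2\rho$, then $a\prec b$. Together with $|E|=|B|$, this gives the inclusions. For $|e|=1$ and $\mu>\rho$, reflection gives $\int_E(x\cdot e-\mu)\le0$, which locates the barycenter. By approximation,
$$\big||b|^2-|a|^2\big|\le2\rho|b-a|\qquad(a,b\in\partial E).\tag{4}$$
Letting $a\to b$ gives $|b^T|\le\rho$.

(b) Let $a=\alpha x$ and $b=\beta y$ be boundary points, with $x,y\in S$ and $\beta\ge\alpha\ge1-2\rho$. Inserting $|b-a|\le\beta-\alpha+\alpha|x-y|$ in (4) gives
$$\beta-\alpha\le\frac{\rho\alpha}{\alpha-\rho}|x-y|\le\frac\rho{1-3\rho}|x-y|.$$
In particular, each ray from the origin meets $\partial E$ exactly once.

(c) If $b=\beta y\in E_u$ and $a=\alpha x\notin E_u$, then $\beta-\alpha\le\operatorname{Lip}u\,|x-y|$. Also $(\alpha+\beta)|x-y|\le2|b-a|$. Hence $\beta^2-\alpha^2\le2\operatorname{Lip}u\,|b-a|$.

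(d) Let $b\in E$ and $a\notin E$, with $|b|>|a|\ge r$. Put $e=(b-a)/|b-a|$ and
$$m=\frac{|b|^2-|a|^2}{2|b-a|}=a\cdot e+\frac{|b-a|}2 .$$
If $a\cdot e\le0$, then $4m^2\le2m|b-a|\le R^2-r^2$. Otherwise $a$ lies between $b$ and $p=a-(a\cdot e)e$. Then $|p|\ge r$, so $m\le b\cdot e\le\sqrt{R^2-r^2}$. ∎

## 3. Cores contract

**Proposition 2.** *Let $|E|=|B|$, let $\overline B_\rho(z)$ be a core of $E$, and let $F$ solve (2).*

*(a) $\overline B_\rho(z)$ is a core of $F$.*

*(b) If $\rho\le\rho_0<1/3$, then $F$ has a core of radius $\rho/(1+ch)$ contained in $\overline B_\rho(z)$, where $c=c(n,s,\rho_0)>0$.*

*Proof.* Take $z=0$ and write $d=d_E$. We first show that
$$a\prec b\ \Longrightarrow\ d(a)<d(b).\tag{5}$$
Reflection across the bisector of $a$ and $b$ gives $\operatorname{dist}(a,E)\le\operatorname{dist}(b,E)$ and $\operatorname{dist}(b,E^c)\le\operatorname{dist}(a,E^c)$. Thus $d(a)\le d(b)$.

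Suppose that equality holds. Since $\prec$ is an open relation, $a$ is a local maximum point of $d$ and $b$ is a local minimum point. This forces $d(a)\ge0\ge d(b)$, so $a,b\in\partial E$. That contradicts (4), and (5) follows.

Let $\Pi=\{\zeta>0\}$, where $\zeta(x)=x\cdot e-\mu$ and $|e|=1$. Let $\sigma$ be the reflection across $\partial\Pi$, and put
$$U=\{x\in\Pi\cap F:\sigma x\notin F\},\qquad U'=\{x\in\Pi\setminus F:\sigma x\in F\}.$$
The polarized set $F^*=(F\setminus U)\cup\sigma U$ has volume $|B|$. Split both variables in $P(F)=\frac12\iint|\chi_F(x)-\chi_F(y)|^2K(x-y)$ between $\Pi$ and $\sigma\Pi$. Only pairs with one point in $U\cup\sigma U$ and the other in $U'\cup\sigma U'$ contribute to $P(F)-P(F^*)$. By minimality,
$$P(F)-P(F^*)=2\int_U\!\int_{U'}\big[K(x-y)-K(x-\sigma y)\big]\le\frac1h\int_U\big[d(\sigma x)-d(x)\big].\tag{6}$$
The double integral is nonnegative. If $\Pi$ has positive distance from $\overline B_\rho$, then (5) and (6) give $|U|=0$. Since $F$ is its set of density points, $\sigma(F\cap\Pi)\subset F$. This proves (a).

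For (b), let $\bar x\in\overline B_\rho$ be the barycenter of $F$, and let $\theta=ch/(1+ch)$. We show that $\overline B_{(1-\theta)\rho}(\theta\bar x)\subset\overline B_\rho$ is a core. So assume that
$$\mu>\theta\,\bar x\cdot e+(1-\theta)\rho.$$
We must prove $|U|=0$, and by (a) we may assume $\mu\le\rho$. With $g=\mu-\bar x\cdot e$, we then have
$$0\le\rho-\mu<chg,\qquad0<g<1,\qquad|\mu|\le\rho .$$

Put $\beta=1-3\rho_0$ and require $c<\beta^2/8$. Let $x\in U$ and $a=\sigma x$. By Lemma 1(a) for $F$, we have $\zeta(x)\le2$ and $|a|\ge\rho+\beta$. Set
$$\eta=4chg\,\zeta(x)/\beta<\beta,\qquad a'=a-\eta a/|a|.$$
Since $|x|^2-|a|^2=4\mu\zeta(x)$ and $|x-a'|\le2\zeta(x)+\eta$,
$$|x|^2-|a'|^2-2\rho|x-a'|\ge-4(\rho-\mu)\zeta(x)+\eta(2\beta-\eta)>0 .$$
Hence $a'\prec x$, and $d(\sigma x)\le d(a')+\eta\le d(x)+\eta$. The right side of (6) is therefore at most $4c\beta^{-1}g\int_U\zeta$.

For $x\in U$ and $y\in U'$, we have $|x-\sigma y|^2=|x-y|^2+4\zeta(x)\zeta(y)\le16$. Thus
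$$K(x-y)-K(x-\sigma y)\ge c_1\zeta(x)\zeta(y),\qquad c_1=c_1(n,s)>0.$$
Moreover $\int_{U'}\zeta-\int_U\zeta=-\int_F\zeta=|B|g$. So the left side of (6) is at least $2c_1|B|g\int_U\zeta$. If also $c<c_1|B|\beta/2$, we conclude that $|U|=0$. ∎

## 4. Comparison with smooth solutions

Let $(\Omega_t)_{0\le t\le T}$ be a smooth solution of (1) with volume $|B|$, and let $f_t=d_{\Omega_t}$. For $|E|=|B|$ define
$$w(E,t)=\sup_Ef_t-\inf_{E^c}f_t .$$
Since the volumes agree, $\inf_{E^c}f_t\le0\le\sup_Ef_t$.

**Lemma 3.** *Let $R,Q$ be positive continuous functions on $[0,T]$. Suppose that $\Omega_t$ satisfies the interior and exterior ball conditions with radius $2R(t)$, and that $\mathcal Q\le Q(t)$ on $\partial\Omega_t$. Consider discrete flows with $h\to0$ whose initial sets $E_0^h$ have cores of radius at most $1/4$ and satisfy $\limsup w(E_0^h,0)\le w_0$. There is $C_1=C_1(n,s)$ such that, if*
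$$W(t):=w_0\exp\Big(C_1\int_0^tQ\Big)<R(t)\quad\text{on }[0,T],$$
*then $w(E_k^h,kh)\le W(kh)+o(1)$, uniformly for $kh\le T$.*

*Proof.* For $|r|\le R(t)$, the map $x\mapsto x+r\nu(x)$ sends $\partial\Omega_t$ onto the boundary of $\Omega_t^r=\{f_t<r\}$. It preserves normals and changes distances by a factor in $[1/2,3/2]$. Applying (F1) with $V=1$ gives
$$|H_{\Omega_t^r}(x+r\nu(x))-H_{\Omega_t}(x)|\le C_1Q(t)|r|.\tag{7}$$

By Proposition 2 and Lemma 1, the sets $E_k=E_k^h$ of each flow are uniformly Lipschitz radial graphs about a fixed point. In particular $P(E_k)\le C$. Comparison with $E_{k-1}$ in (2) gives
$$P(E_k)+\frac1h\int_{E_k\triangle E_{k-1}}|d_{E_{k-1}}|\le P(E_{k-1}).\tag{8}$$
Hence consecutive radial functions differ by at most $Ch^{1/(n+1)}$. Put $b_k=\sup_{E_k}f_{kh}$, $a_k=\inf_{E_k^c}f_{kh}$ and $w_k=b_k-a_k$. Then $w_k\le w_{k-1}+o(1)$, uniformly in $k$.

Suppose that $w_{k-1}<R((k-1)h)$ and $w_k<R(kh)$. Choose $x\in\partial E_k$ with $f_{kh}(x)=b_k$, and let $x^*$ be its projection onto $\partial\Omega_{kh}$. The set $\Omega_{kh}^{b_k}$ touches $E_k$ from outside at $x$. So $x$ is regular, and (7) gives
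$$H_{E_k}(x)\ge H_{\Omega_{kh}}(x^*)-C_1Q(kh)b_k.$$
Since $E_{k-1}\subset\{f_{(k-1)h}\le b_{k-1}\}$ and $\partial_tf(x)=-V(x^*)$,
$$d_{E_{k-1}}(x)\ge f_{(k-1)h}(x)-b_{k-1}=b_k-b_{k-1}+hV(x^*)+O(h^2).$$
Here the error depends on the smooth solution. By (1) and (3),
$$h(\lambda_k-\bar H_{\Omega_{kh}})\ge(1-C_1hQ(kh))b_k-b_{k-1}-O(h^2).$$
The same argument at a point where $a_k$ is attained gives
$$h(\lambda_k-\bar H_{\Omega_{kh}})\le(1-C_1hQ(kh))a_k-a_{k-1}+O(h^2).$$
Subtracting eliminates the multipliers:
$$(1-C_1hQ(kh))w_k\le w_{k-1}+O(h^2).$$
Since $\min(R-W)>0$ and $w_k\le w_{k-1}+o(1)$, this recursion can be iterated up to time $T$ when $h$ is small. The discrete Gronwall inequality gives the claim. ∎

Apply Lemma 3 with $E_0^h=\Omega_0$ and $w_0=0$, and pass to the limit in Proposition 2. This gives the following.

**Corollary 4.** *If $\Omega_0$ has a core of radius $\rho\le1/4$, then $\Omega_t$ has a core of radius $\rho e^{-ct}$ contained in it.*

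## 5. Curvature estimates

Let $\mathcal S$ be the class of smooth open sets of volume $|B|$ with core $\overline B_{1/6}$. For $E\in\mathcal S$ put $X=x\cdot\nu$. Lemma 1 and the classical isoperimetric inequality give
$$0.64<\sqrt{\tfrac49-\tfrac1{36}}\le X\le\frac43,\qquad\bar X=\frac{n|B|}{\mathcal H^{n-1}(\partial E)}\le1.\tag{9}$$

The angle between $\nu(x)$ and $x$ is at most $\arcsin(1/4)<15^\circ$. So there is an absolute $r_0>0$ with the following property. In coordinates centered at any boundary point, with $\nu=e_n$ there, the set $E$ coincides in $\{|y'|<r_0,\ |y_n|<2r_0\}$ with a subgraph
$$\{y_n<f(y')\},\qquad f(0)=0,\quad\nabla f(0)=0,\quad|\nabla f|\le1.\tag{10}$$

Let $A$ be the second fundamental form, positive on balls. Let $\kappa$ be the largest absolute value of a principal curvature on $\partial E$. Then $\kappa\ge3/4$, and by (10) both ball conditions hold with radius $c/\kappa$.

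**Lemma 5.** *If $E\in\mathcal S$ has core $\overline B_\rho$, then*
$$|H(x)|\le C\big(1+\mathcal Q(x)^{s/(1+s)}\big),\qquad\mathcal Q\le C+C\rho^{1-s}\kappa^{1+s}.\tag{11}$$

*Proof.* Use (10) at $x$ and the boundary formula in (F1). For $r\le r_0$,
$$|H(x)|\le C\int_{|z|<r}\frac{|f(z)-z\cdot\nabla f(z)|}{|z|^{n+s}}\,dz+Cr^{-s},\qquad z\in\mathbb R^{n-1}.$$
Write $f(z)=\int_0^1z\cdot\nabla f(tz)\,dt$ and change variables. The integral is then at most $2\int_{|z|<r}|\nabla f||z|^{1-n-s}dz$. By Cauchy–Schwarz, this is at most $C\mathcal Q(x)^{1/2}r^{(1-s)/2}$. Taking $r=\min\{r_0,\mathcal Q(x)^{-1/(1+s)}\}$ proves the first bound.

Since $|\nu(x)-x/|x||\le C\rho$, we have
$$|\nu(x)-\nu(y)|\le C|x-y|+C\min\{\kappa|x-y|,\rho\}.$$
Integration gives the second bound. ∎

**Lemma 6.** *There are $\theta\in(0,1/4]$ and $\kappa_0$ with the following property. Let $E\in\mathcal S$ satisfy $\kappa\ge\kappa_0$ and $\|H\|_\infty\le\theta\kappa^s$. If $e$ is a unit tangent vector at $x$ with $A(e,e)=\pm\kappa$, then*
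$$\pm\nabla^2H(x)(e,e)\le-\kappa^{2+s}.$$

*Proof.* Otherwise there are counterexamples with $\kappa_j\to\infty$, $\kappa_j^{-s}\|H_j\|_\infty\to0$ and a fixed sign. Use (10) with $e=e_1$ and dilate by $\kappa_j$. We obtain functions $f_j$ on discs of radius $R_j=r_0\kappa_j\to\infty$ satisfying
$$|\nabla f_j|\le1,\qquad|D^2f_j|\le(1+|\nabla f_j|^2)^{3/2}\le1+2|\nabla f_j|^2,\qquad\mp\partial_{11}f_j(0)=1,$$
where $|D^2f_j|$ is the operator norm. Let $\mathsf H_j(y)$ be the fractional curvature of the dilated set at $(y,f_j(y))$. Then $\mathsf H_j\to0$ uniformly. The Christoffel symbols vanish at $0$, so $\pm\partial_{11}\mathsf H_j(0)>-1$.

Put $G(q)=\int_0^q(1+t^2)^{-(n+s)/2}dt$. Split $K$ using a smooth, even cylindrical cutoff at a scale comparable to $R_j$, and integrate vertically in the near part. For $|y|<R_j/4$ this gives
$$\mathsf H_j(y)=2\,\mathrm{p.v.}\!\int_{\mathbb R^{n-1}}G\Big(\frac{f_j(y)-f_j(y+z)}{|z|}\Big)\frac{\varphi(z/R_j)}{|z|^{n-1+s}}\,dz+\Psi_j(y,f_j(y)).\tag{12}$$
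Here $0\le\varphi\le1$ is radial, equals $1$ near $0$, and is supported in $\{|z|<1/4\}$. The far part $\Psi_j$ is the convolution of a bounded function with a smooth kernel, and $|D^m\Psi_j|\le C_mR_j^{-s-m}$.

*Step 1: the limit is flat.* A subsequence converges in $C^1_{\rm loc}$ to a function $f\in C^{1,1}$ with $|\nabla f|\le1$. After symmetrizing in $z$, dominated convergence in (12) gives
$$\mathrm{p.v.}\!\int G\Big(\frac{f(y)-f(y+z)}{|z|}\Big)|z|^{1-n-s}dz=0\qquad\text{for all }y.$$
Such a function is affine (see [CFL]); we recall the reason. For fixed $\xi$, the bounded function $v=f(\cdot+\xi)-f$ solves
$$\mathrm{p.v.}\!\int_{\mathbb R^{n-1}}(v(y)-v(y'))\frac{a(y,y')}{|y-y'|^{n+s}}\,dy'=0,$$
where $a$ is symmetric and $G'(1)\le a\le1$. The principal values converge uniformly, so $v$ is a weak solution. The Hölder estimate for such equations [Co] gives $\operatorname{osc}_{B_r}v\le C(r/R)^{\alpha}\|v\|_\infty$ for some $\alpha>0$ and all $r<R$. Letting $R\to\infty$ shows that $v$ is constant.

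Hence $f$ is affine, and $f\equiv0$ by (10). Thus $\nabla f_j\to0$ locally uniformly.

*Step 2: differentiating twice.* Put $g_j=\mp\partial_{11}f_j$ and $q_j=-f_j(z)/|z|$. Since $f_j$ is smooth, we may differentiate the symmetrized integral in (12). We get
$$\pm\partial_{11}\mathsf H_j(0)=2\,\mathrm{p.v.}\!\int\Big[-G'(q_j)\frac{1-g_j(z)}{|z|^{n+s}}\pm G''(q_j)\frac{(\partial_1f_j(z))^2}{|z|^{n+s+1}}\Big]\varphi(z/R_j)\,dz+o(1).$$
We have $|G''(q)|\le C|q|$ and $|q_j|+|\nabla f_j(z)|\le C\min\{|z|,1\}$. By Step 1 and dominated convergence, the second term contributes $o(1)$.

For the same reason, replacing $1-g_j$ by the nonnegative function $1-g_j+2|\nabla f_j|^2$ changes the integral by $o(1)$. Hence, for every fixed $r>0$,
$$\pm\partial_{11}\mathsf H_j(0)\le-2G'(1)r^{-n-s}\int_{|z|<r}(1-g_j)\,dz+o(1).$$
By the divergence theorem, $\int_{|z|<r}g_j\to0$. So the right side tends to $-cr^{-1-s}$, which is less than $-1$ for small $r$. This is a contradiction. ∎

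**Proposition 7.** *Every smooth solution $(\Omega_t)_{0\le t<T}$ of (1) in $\mathcal S$ satisfies*
$$\|H\|_\infty\le C\big(1+t^{-s/(1+s)}\big),\qquad\kappa\le C\big(1+t^{-1/(1+s)}\big).\tag{13}$$

*Proof.* We use the following fact three times. Suppose that $y$ is locally Lipschitz on $[0,T)$, and that $y'\le-cy^{1+1/p}$ at almost every time at which $y\ge C(1+t^{-p})$. Then $y\le C'(1+t^{-p})$, because the latter function is a strict supersolution for large $C'$.

*Step 1: the bound on $H$.* Applying (F1) to dilations gives $x\cdot\nabla H=\Delta_sX+\mathcal QX-sH$. Since $\partial_t\nu=\nabla H$, along normal trajectories we have
$$\partial_tH=\Delta_sH+\mathcal Q(H-\bar H),\qquad\partial_tX=\Delta_sX+\mathcal QX+\bar H-(1+s)H .$$
Put $Z=X-3/5\in[1/25,11/15]$ and $\omega=H/Z$. Then
$$Z\,\partial_t\omega=(\Delta_sH-\omega\Delta_sZ)-\mathcal Q\big(\bar H+\tfrac35\omega\big)-\omega\bar H+(1+s)Z\omega^2.\tag{14}$$
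The first bracket equals $2\,\mathrm{p.v.}\int Z(y)(\omega(y)-\omega(x))K(x-y)$. It is nonpositive at a maximum of $\omega$ and nonnegative at a minimum.

Let $M=\max\omega$. Since $\int HX>0$, we have $M>0$. Moreover, by (9),
$$0.64\,\bar H>-\overline{H(X-0.64)}\ge-\tfrac{11}{15}M(\bar X-0.64)\ge-0.264\,M .$$
Therefore $-M/2\le\bar H\le M$.

At a maximum point of $\omega$, (14) now gives $Z\partial_t\omega\le-\mathcal QM/10+CM^2$. If $M$ is large, then $\mathcal Q\ge cM^{1+1/s}$ at that point, by (11). So $M'\le-cM^{2+1/s}$ whenever $M$ is large, and hence $M\le C(1+t^{-s/(1+s)})$.

Let $N=-\min\omega$. If $N\ge2M$, then $\bar H-\frac35N\le-N/10$. At a minimum point we get $Z\partial_t\omega\ge\mathcal QN/10-CN^2$. Thus $N'\le-cN^{2+1/s}$ whenever $N\ge\max\{2M,C\}$. This proves the first estimate in (13).

*Step 2: the bound on $\kappa$.* The Weingarten map evolves by $\partial_tA=\nabla^2H-VA^2$, and $|V|\le2\|H\|_\infty$. By Step 1, Lemma 6 applies whenever $\kappa\ge C(1+t^{-1/(1+s)})$ with $C$ large. At almost every such time,
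$$\kappa'\le-\kappa^{2+s}+2\theta\kappa^{2+s}\le-\tfrac12\kappa^{2+s}.$$
The second estimate follows. ∎

## 6. Proof of Theorem A

Write $L=\operatorname{Lip}u_0<1/6$.

**Existence.** First let $u_0\in C^{1,1}$. The solution in (F2) attains its initial datum in $C^1$. So for small $t$ it has the form $E_{u(t)}$, and $\operatorname{Lip}u(t)\to L$ as $t\to0$.

Apply Lemma 1(c), Corollary 4 and Proposition 7 from a small positive time, and let that time tend to zero. As long as the solution exists, it has core $\overline B_L$ and satisfies (13). By (F2) it is therefore global. Moreover $\|u(t)\|_{C^k}\le C(n,s,k,t_0)$ for $t\ge t_0>0$, and the equation gives corresponding bounds for time derivatives.

For Lipschitz $u_0$, average over rotations with a smooth approximate identity, and dilate to restore the volume. This gives smooth data $u_0^j\to u_0$ with $\limsup\operatorname{Lip}u_0^j\le L$. A subsequence of the corresponding solutions converges smoothly for $t>0$. The limit solves (1), has core $\overline B_L$ and satisfies the same bounds. It attains $u_0$ uniformly, because the bound $|\partial_tu^j|\le C(1+t^{-s/(1+s)})$ is integrable at zero.

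**A first decay estimate.** Corollary 4, applied at integer times, gives nested cores with exponentially decaying radii. Let $z\in\overline B_L$ be their common point. Then $\overline B_{CLe^{-ct}}(z)$ is a core of $\Omega_t$ for every $t>0$.

By (9), $(x-z)\cdot\nu>0.4$ on $\partial\Omega_t$. So $\Omega_t=z+E_{v(t)}$, and Lemma 1(a) gives $v\ge-1/2$ and the first bound in
$$\|v\|_{C^1}\le CLe^{-ct},\qquad\|v\|_{C^2}\le C(1+t^{-1/(1+s)}),\qquad\|v\|_{C^k}\le C_k\ \ (t\ge1).\tag{15}$$
The other two follow from the estimates above.

**Linearization.** For $x,y\in S$ put
$$\ell=|x-y|,\qquad q=\frac{v(x)-v(y)}{(1+v(x))\ell}.$$
Compare $E_v$ with the ball of radius $1+v(x)$ in polar coordinates, and substitute $r=(1+v(x))(1-\xi\ell)$. The curvature at $(1+v(x))x$ is
$$H=(1+v(x))^{-s}\Big[H_B+2\,\mathrm{p.v.}\!\int_S\ell^{1-n-s}\int_0^q\frac{(1-\xi\ell)^{n-1}}{(1-\xi\ell+\xi^2)^{(n+s)/2}}\,d\xi\,dy\Big].$$
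The inner integral equals $q+(G(q)-q)+O(\ell q^2)$. The function $G(q)-q$ is odd, with derivative $O(q^2)$.

Let $\beta=(1+s)/2>s$. Up to an error $O(\|v\|_{C^{1,\beta}}\ell^\beta)$, the quantity $q$ equals $\nabla v(x)\cdot(x-y)/((1+v(x))\ell)$. This expression is odd under reflection of $y$ through the axis $\mathbb Rx$. Hence the term $G(q)-q$ contributes $O(\|v\|_{C^1}^2\|v\|_{C^{1,\beta}})$, and
$$H=H_B-\Delta_sv-sH_Bv+O\big(\|v\|_{C^1}\|v\|_{C^{1,\beta}}\big),$$
with $\Delta_s$ taken on $S$.

Since $\partial_tv=(\bar H-H)\sqrt{1+|\nabla v|^2/(1+v)^2}$, we obtain
$$\partial_tv=-\mathcal Av+\mathcal N,\qquad\|\mathcal N\|_\infty\le C\|v\|_{C^1}\|v\|_{C^{1,\beta}}.\tag{16}$$
Here $\mathcal Av$ is $-\Delta_sv-sH_Bv$ minus its mean. By (F1), $\mathcal A$ vanishes in degrees $0$ and $1$, equals $\gamma$ in degree $2$, and is at least some $\gamma_3>\gamma$ in higher degrees.

**The sharp rate.** For $t\ge1$, interpolation with (15) gives $\|\mathcal N\|_{L^2}\le C\|v\|_{L^2}^{3/2}$. Suppose that $\|v\|_{L^2}\le CLe^{-at}$ for $t\ge1$, with $a>0$. Then
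$$\|\mathcal N\|_{L^2}\le CL^{3/2}e^{-3at/2}.$$
The components of $v$ of degrees $0$ and $1$ tend to zero, so they are bounded by $\int_t^\infty\|\mathcal N\|_{L^2}$. If $3a/2<\gamma$, Duhamel's formula for the other components gives $\|v\|_{L^2}\le CLe^{-3at/2}$.

By (15) we may start from $a=(2/3)^m\cdot4\gamma/5$ with $m$ large. After $m$ steps we reach $a=4\gamma/5$, and so $\|\mathcal N\|_{L^2}\le CL^{3/2}e^{-6\gamma t/5}$. Let $\pi_2$ be the projection onto degree two, and put
$$Y=e^\gamma\pi_2v(1)+\int_1^\infty e^{\gamma t}\pi_2\mathcal N\,dt .$$
Duhamel's formula gives $\|v-e^{-\gamma t}Y\|_{L^2}\le Ce^{-\gamma_1t}$ for a fixed $\gamma_1\in(\gamma,\min\{6\gamma/5,\gamma_3\})$. Interpolation with (15) gives the asserted $C^k$ bounds for any fixed $\gamma'\in(\gamma,\gamma_1)$.

**Optimality.** Let $Y_2\ne0$ be a spherical harmonic of degree two. Take $u_0=\varepsilon Y_2+c_\varepsilon$, where the constant $c_\varepsilon$ fixes the volume. Then $L=O(\varepsilon)$. By uniqueness the solution is centrally symmetric, so $z=0$.

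For $t\le1$, (15), (16) and interpolation give $\|\mathcal N\|_\infty\le CL^{2-\beta}t^{-1/2}$. Therefore
$$Y=\pi_2u_0+\int_0^\infty e^{\gamma t}\pi_2\mathcal N\,dt=\varepsilon Y_2+o(\varepsilon),$$
which is nonzero for small $\varepsilon>0$. ∎

## 7. Proof of Theorem B

We first show that a set close to a ball in the Hausdorff sense quickly acquires a small core, uniformly in $h$. Put $C_0=2P(B)/|B|+4$.

**Proposition 8.** *For every $\rho>0$ there is $\delta_1=\delta_1(n,s,\rho)>0$ with the following property. If $0<\delta\le\delta_1$, $B_{1-\delta}\subset E_0\subset B_{1+\delta}$ and $h\le\delta/C_0$, then $\overline B_\rho$ is a core of $E^h(t)$ for all $t\ge\delta$.*

*Proof.* Let $k_0=\lceil2\delta/(C_0h)\rceil$, so that $k_0h\le3\delta/C_0\le\delta$. By Proposition 2(a), it suffices to treat $E_{k_0}$. Throughout, $k\le k_0$ and $\delta_1$ is small. Put
$$a_k=\inf_{E_k^c}|x|\le1\le b_k=\sup_{E_k}|x|,\qquad\Lambda_k=h\sum_{j=1}^k\lambda_j .$$
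When considering step $k$, we write $F=E_k$ and $d=d_{E_{k-1}}$. Note that $|x|-b_{k-1}\le d(x)\le|x|-a_{k-1}$.

*Step 1: the annulus stays thin.* We prove by induction that
$$b_k-a_k\le2\delta+C_0kh\le5\delta.\tag{17}$$
Let $w=b_{k-1}-a_{k-1}+C_0h\le1/2$. By continuity there is $a\in[1-w,1]$ such that $F'=(F\cup B_a)\cap B_{a+w}$ has volume $|B|$. Put $m=|B_a\setminus F|=|F\setminus B_{a+w}|$.

By submodularity and the isoperimetric inequality, intersection with a ball does not increase $P$. The same two inequalities give
$$P(F')\le P(F\cup B_a)\le P(F)+P(B_a)-P(F\cap B_a)\le P(F)+\frac{P(B_a)}{|B_a|}\,m .$$
On the other hand,
$$\frac1h\Big(\int_{F'}d-\int_Fd\Big)\le\frac mh\big[(a-a_{k-1})-(a+w-b_{k-1})\big]=-C_0m .$$
Since $P(B_a)/|B_a|<C_0$, minimality forces $m=0$. This proves (17).

*Step 2: the accumulated multiplier is small.* Apply (3) at points of $\partial F$ nearest to and farthest from the origin. At the first, $H_F\le H_Ba_k^{-s}\le2H_B$. At the second, $H_F\ge0$. Hence
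$$b_k-b_{k-1}\le h\lambda_k\le a_k-a_{k-1}+2hH_B.$$
Summing gives $|\Lambda_k|\le C\delta$.

*Step 3: a barrier.* Set
$$\eta=\min\{\rho^2/6,\,1/4\},\qquad\varepsilon_*=16\delta/\eta,\qquad N=8C_0/\eta .$$
Then $Nh\le\varepsilon_*\le Nk_0h$. For $0<\varepsilon\le2\varepsilon_*\le1/2$ define
$$m_k(\varepsilon)=\operatorname{dist}\big((1-\varepsilon)E_k,E_k^c\big),\qquad\psi_k(\varepsilon)=(1-\eta+\Lambda_k)\varepsilon+\varepsilon^{1+s/2}.$$
The function $m_k$ is continuous. For small $\delta_1$, the function $\psi_k$ is increasing and
$$(1-2\eta)\varepsilon\le\psi_k(\varepsilon)\le(1-\eta/2)\varepsilon.$$
By (17), $m_k(\varepsilon)\ge\varepsilon-5\delta$. Hence $m_k>\psi_k$ on $[\varepsilon_*,2\varepsilon_*]$. We claim that
$$m_k(\varepsilon)\ge\psi_k(\varepsilon)\quad\text{for all }\varepsilon\in(0,2\varepsilon_*]\text{ with }\varepsilon\ge\varepsilon_*-Nkh.\tag{18}$$

This holds for $k=0$. Suppose that it holds for $k-1$ and fails for $k$. Let $\varepsilon<\varepsilon_*$ be the largest number at which $m_k=\psi_k$. Then $\varepsilon\ge\varepsilon_*-Nkh$, and $m_k\ge\psi_k$ on $[\varepsilon,2\varepsilon_*]$.

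Put $q=1-\varepsilon$ and $\psi=\psi_k(\varepsilon)\in[\varepsilon/2,\varepsilon]$. Choose $y\in\overline F$ and $x\in F^c$ with $|x-qy|=\psi$. Then
$$B_\psi(qy)\subset F,\qquad B_{\psi/q}(x/q)\subset F^c,\qquad|x-y|\le3\varepsilon .$$
These balls touch $\partial F$ at $x$ and $y$ respectively. So both points are regular, and $H_F(x)\le H_B\psi^{-s}$.

The similarity $Tp=qp+(x-qy)$ satisfies $Ty=x$ and $TF\subset F$. Consequently
$$q^{-s}H_F(y)=H_{TF}(x)=H_F(x)+\Gamma,\qquad\Gamma=2\int_{F\setminus TF}K(x-p)\,dp.\tag{19}$$

*Step 4: $\Gamma$ is large.* We have $T^2p=q^2p+(1+q)(x-qy)$ and $1-q^2=(1+q)\varepsilon\in[\varepsilon,2\varepsilon_*]$. Thus
$$\operatorname{dist}(T^2F,F^c)\ge\psi_k((1+q)\varepsilon)-(1+q)\psi_k(\varepsilon)\ge c\varepsilon^{1+s/2},$$
because the linear terms cancel.

The balls $T^2B_\psi(qy)\subset T^2F$ and $B_{\psi/q}(x/q)\subset F^c$ have radii at least $\varepsilon/8$, and both lie in $B_{C\varepsilon}(x)$. Every segment joining them meets $F\setminus T^2F$ in a set of length at least $c\varepsilon^{1+s/2}$. Integrating over segments parallel to the line through their centers gives
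$$|(F\setminus T^2F)\cap B_{C\varepsilon}(x)|\ge c\varepsilon^{n+s/2}.$$
Now $F\setminus T^2F=(F\setminus TF)\cup T(F\setminus TF)$. So the same estimate holds for $F\setminus TF$, with other constants. Therefore $\Gamma\ge c\varepsilon^{-s/2}$.

*Step 5: the contradiction.* By (3) and (19),
$$\frac{d(x)-q\,d(y)}h=\varepsilon\lambda_k-(1-q^{1+s})H_F(x)+q^{1+s}\Gamma\ge\varepsilon\lambda_k-C+c\varepsilon^{-s/2}.\tag{20}$$

For any sets $U,E$ with $\operatorname{dist}(U,E^c)\ge m>0$, one has $d_E\le d_U-m$. Put $q'=q-Nh$, and apply this with $E=E_{k-1}$ and $U=q'E_{k-1}$. The induction hypothesis at $\varepsilon+Nh$ gives
$$d(q'y)\le q'd(y)-\psi_{k-1}(\varepsilon).$$
The function $d$ is $1$-Lipschitz, $|y|\le2$ and $|d(y)|\le1$. Hence
$$d(x)-q\,d(y)\le\psi_k(\varepsilon)-\psi_{k-1}(\varepsilon)+3Nh=h(\varepsilon\lambda_k+3N).$$
On comparing with (20), the multiplier cancels, and we get $c\varepsilon_*^{-s/2}\le C+3N$. This is false for small $\delta_1$, since $N$ does not depend on $\delta$. So (18) holds.

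*Step 6: conclusion.* At $k=k_0$, (18) gives
$$(1-\varepsilon)E_{k_0}+\varepsilon B_{1-2\eta}\subset E_{k_0}\qquad\text{for all small }\varepsilon>0 .$$
By iteration, $E_{k_0}$ is star-shaped with respect to every point of $B_{1-2\eta}$. By (17) it lies in $B_{1+\eta}$. Lemma 1(d) gives a core centered at the origin with radius at most $\sqrt{6\eta}\le\rho$. ∎

Next we identify the limit of the scheme for small Lipschitz data.

**Proposition 9.** *There is $L_0=L_0(n,s)\in(0,1/6)$ with the following property. Consider discrete flows with $h\to0$ and initial sets $E_{u^h}$, where $\operatorname{Lip}u^h\le L_0$ and $u^h\to u_0$ uniformly. Then they converge, in the sense of Theorem B, to the solution $\Omega_t$ constructed from $u_0$ in Theorem A.*

*Proof.* Put $p=1/(1+s)$, and let $\epsilon>0$. By (11) and (13), we can choose $L_0$ and $T_0$ so small that
$$\mathcal Q\le\epsilon/t,\qquad|V|\le\epsilon\,t^{p-1}\qquad\text{on }\partial\Omega_t,\quad0<t\le2T_0 .$$
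In particular $\|u(t_1)-u_0\|_\infty\le C\epsilon t_1^p$ for $0<t_1\le T_0$.

Apply Lemma 3 on $[0,T_0]$ to the shifted solution $\Omega_{t_1+t}$, with
$$R(t)=c(t_1+t)^p,\qquad Q(t)=\frac\epsilon{t_1+t},\qquad w_0=C\epsilon t_1^p.$$
If $\epsilon=\epsilon(n,s)$ is small enough that $C_1\epsilon\le p/2$ and $C\epsilon<c$, then
$$W(t)=C\epsilon t_1^p\Big(\frac{t_1+t}{t_1}\Big)^{C_1\epsilon}\le C\epsilon\,t_1^{p/2}(t_1+t)^{p/2}<R(t).$$
Letting first $h\to0$ and then $t_1\to0$ proves convergence on $[0,T_0]$. On each interval $[T_0,T]$, apply Lemma 3 with $w_0=0$. ∎

*Proof of Theorem B.* In case 1, take $\delta_0=\delta_1(n,s,L_0/2)$ and use Proposition 8. In case 2, use Lemma 1(c) and Proposition 2(b), with $\tau=\tau(n,s,L)$ large. In both cases, for large $j$ the set $E^{h_j}(\tau)$ has a core $\overline B_{L_0/2}(z_j)$, and the points $z_j$ are bounded.

By Lemma 1(b), $E^{h_j}(\tau)=z_j+E_{u_j}$ with $\operatorname{Lip}u_j\le L_0$. Pass to a subsequence along which $z_j$ converges and $u_j$ converges uniformly. Proposition 9, applied to the translated flows, finishes the proof. ∎

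## 8. Proof of Theorem C

We need an Alexandrov theorem for fixed points of the scheme, which a priori may be singular.

**Proposition 10.** *If a bounded set $F$ solves (2) with $E=F$, then $F$ is a ball.*

*Proof.* Let $F\subset B_R$. Fix a direction and call it $e_n$. By (F3) and the area formula, almost every vertical line avoids the singular set and meets $\partial F$ transversally. By compactness, almost every section $F_{x'}$ is a finite union of intervals with disjoint closures.

Deform these sections by continuous Steiner symmetrization [Br]. Each interval translates with velocity $-m$, where $m$ is its current midpoint. Intervals that meet are merged and continue by the same rule.

The resulting sets $F^t$ have volume $|B|$. Endpoints move with speed at most $R$, so $|d_F|\le Rt$ on $F^t\triangle F$. Also $|F^t\triangle F|\to0$ as $t\to0$, by dominated convergence. Minimality gives
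$$P(F)-P(F^t)\le\frac1h\int_{F^t\triangle F}|d_F|=o(t).\tag{21}$$

For $x'\ne y'$ put
$$k(r)=(|x'-y'|^2+r^2)^{-(n+s)/2},\qquad I_{x',y'}(t)=\int_{F^t_{x'}}\int_{F^t_{y'}}k(r-r')\,dr'\,dr .$$
The measures of the sections are preserved, so
$$P(F)-P(F^t)=\iint\big[I_{x',y'}(t)-I_{x',y'}(0)\big]\,dx'\,dy'.$$

Two intervals with midpoints $m,m'$ contribute $\Phi(m-m')$ to $I_{x',y'}$, where $\Phi$ is the convolution of $k$ with the indicators of two centered intervals. Since $k$ is even and strictly decreasing on $(0,\infty)$, we have $r\Phi'(r)<0$ for $r\ne0$. Apart from finitely many merging times,
$$I'_{x',y'}(t)=-\sum(m-m')\Phi'(m-m')\ge0,$$
where the sum runs over pairs of intervals.

By (21) and Fatou's lemma, $I'_{x',y'}(0^+)=0$ for almost every $(x',y')$. For such pairs, every midpoint over $x'$ equals every midpoint over $y'$. Hence almost every nonempty section is a single interval, centered at a common height.

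Thus $F$ is symmetric about the hyperplane orthogonal to $e_n$ through its barycenter. The direction was arbitrary, so $F$ is radially symmetric. Since almost all its sections are intervals, it is a ball. ∎

*Proof of Theorem C.* If $E_0\subset\overline B_R$, then $\overline B_R$ is a core of every $E_k$, by Proposition 2(a). So the sets $E_k$ are uniformly bounded. By (F3), for $k\ge1$ they are $\Lambda$-minimizers with a common $\Lambda$.

Choose $k_j\to\infty$ such that $E_{k_j-1}\to F'$ and $E_{k_j}\to F$ in $L^1$. By the density estimates, $d_{E_{k_j-1}}\to d_{F'}$ uniformly and $|\partial F'|=0$.

Summing (8) over $k\ge2$ shows that $\int_{E_k\triangle E_{k-1}}|d_{E_{k-1}}|\to0$. Hence $F=F'$. By lower semicontinuity of $P$, the set $F$ solves (2) with $E=F$. By Proposition 10 it is a ball.

By (F3), $E_{k_j}\to F$ in $C^1$. By Lemma 1(c), some $E_{k_j}$ therefore has a core of radius at most $1/4$. From that index on, Proposition 2(b) gives nested cores with radii $\rho_k=O((1+ch)^{-k})$, where $c=c(n,s)$. If $z$ is their common point, then $\overline B_{2\rho_k}(z)$ is a core of $E_k$. Lemma 1(b) completes the proof. ∎

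## References

- [ATW] F. Almgren, J. Taylor, L. Wang, *Curvature-driven flows: a variational approach*, SIAM J. Control Optim. 31 (1993).
- [Br] F. Brock, *Continuous Steiner-symmetrization*, Math. Nachr. 172 (1995).
- [Ca] S. Cameron, *Eventual regularization of fractional mean curvature flow*, arXiv:1905.09184.
- [CFL] M. Cozzi, A. Farina, L. Lombardini, *Bernstein–Moser-type results for nonlocal minimal graphs*, Comm. Anal. Geom. 29 (2021).
- [CHVY] J. A. Carrillo, S. Hittmeir, B. Volzone, Y. Yao, *Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics*, Invent. Math. 218 (2019).
- [CN1] A. Cesaroni, M. Novaga, *Stability of the ball under volume preserving fractional mean curvature flow*, arXiv:2204.04923.
- [CN2] A. Cesaroni, M. Novaga, *Volume constrained minimizers of the fractional perimeter with a potential energy*, arXiv:1602.08612.
- [CN3] A. Cesaroni, M. Novaga, *Stability and bifurcation of shrinking spheres for the fractional mean curvature flow*, arXiv:2611.30246.
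- [Co] M. Cozzi, *Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes*, J. Funct. Anal. 272 (2017).
- [CRS] L. Caffarelli, J.-M. Roquejoffre, O. Savin, *Nonlocal minimal surfaces*, Comm. Pure Appl. Math. 63 (2010).
- [CSV] E. Cinti, C. Sinestrari, E. Valdinoci, *Convex sets evolving by volume preserving fractional mean curvature flows*, arXiv:1811.08651.
- [CV] P. Constantin, V. Vicol, *Nonlinear maximum principles for dissipative linear nonlocal operators and applications*, Geom. Funct. Anal. 22 (2012).
- [DKK] D. De Gennaro, Andrea Kubin, Anna Kubin, *Asymptotic of the discrete volume-preserving fractional mean curvature flow via a nonlocal quantitative Alexandrov theorem*, arXiv:2204.07450.
- [FFMMM] A. Figalli, N. Fusco, F. Maggi, V. Millot, M. Morini, *Isoperimetry and stability properties of balls with respect to nonlocal energies*, Comm. Math. Phys. 336 (2015).
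- [FK] W. Feldman, I. Kim, *Dynamic stability of equilibrium capillary drops*, Arch. Ration. Mech. Anal. 211 (2014).
- [JL1] V. Julin, D. A. La Manna, *Short time existence of the classical solution to the fractional mean curvature flow*, arXiv:1906.10990.
- [JL2] V. Julin, D. A. La Manna, *Convergence of the volume preserving fractional mean curvature flow for convex sets*, arXiv:2307.03912.
- [KK1] I. Kim, D. Kwon, *Volume preserving mean curvature flow for star-shaped sets*, arXiv:1808.04922.
- [KK2] E. Kim, D. Kwon, *Area-preserving anisotropic mean curvature flow in two dimensions*, arXiv:2405.08296.
- [LS] S. Luckhaus, T. Sturzenhecker, *Implicit time discretization for the mean curvature flow equation*, Calc. Var. 3 (1995).
- [MPS] M. Morini, M. Ponsiglione, E. Spadaro, *Long time behaviour of discrete volume preserving mean curvature flows*, arXiv:2004.04799.
- [MW] B.-V. Matioc, C. Walker, *Linearized stability of non-isolated equilibria of quasilinear parabolic problems in interpolation spaces*, arXiv:2603.03833.
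- [T] K. Tso, *Deforming a hypersurface by its Gauss–Kronecker curvature*, Comm. Pure Appl. Math. 38 (1985).
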